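\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{Discussion}

\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\ints}{\mathbb Z}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\BettiCone}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Betti tables over a rational normal curve by pairing brackets}
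\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Kummini and Sam on the
cone of Betti tables of finite length modules over the coordinate ring of a
rational normal curve. It assumes no results from Boij--S\"oderberg theory.
\end{abstract}

\maketitle

\section{Introduction}

Over a polynomial ring, the Betti table of a finite length graded module is a
nonnegative combination of Betti tables of pure resolutions. M.~Boij and
J.~S\"oderberg \cite{BS1} conjectured this and proved it in codimension two
for modules generated in a single degree. D.~Eisenbud and F.-O.~Schreyer
\cite{ES} proved it in general, by pairing Betti tables with cohomology tables
of vector bundles. An extension to all finitely generated modules is in
\cite{BS2}.

Over singular rings, where resolutions can be infinite, the cone of Betti
tables is understood in few cases. Some are treated in \cite{BBEG, GS},
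modules of finite projective dimension are treated in \cite{IMW}, and
\cite{AJK} has a recent account. For the coordinate ring $B$ of a rational
normal curve, M.~Kummini and S.~Sam \cite[Theorem 4.1]{KS} found the extremal
rays of the cone generated by the finite length modules. Theirs is the only
proof we know of. It classifies the maximal Cohen--Macaulay $B$-modules, uses
sheaves on $\mathbb P^1$ to pass to $S=\Bbbk[x,y]$, embeds the cone in a
quotient of the cone for $S$, and then applies the Eisenbud--Schreyer theorem.

Here we prove their result, Theorem~\ref{thm:main} below, from Hilbert's
syzygy theorem for $S$ and linear algebra. The main point is a direct
replacement for the Eisenbud--Schreyer theorem. Reading the columns of a
presentation matrix over $S$ in order of degree produces a balanced word of
brackets (Lemma~\ref{lem:path}). Each pair of brackets contributes two pure
tables, by the single identity \eqref{eqn:pair}, and these contributions add
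up to the Betti table. No supporting hyperplanes or greedy algorithm are
needed. The passage between $B$ and $S$ becomes a linear map from tables over
$S$ to tables over $B$ (Lemma~\ref{lem:transfer}), so the sheaves, the
classification and the quotient cone also drop out. An example is computed in
\S\ref{sec:example}. In \S\ref{sec:questions} we observe that the same proof
answers the question in \cite{KS} about modules that are not Cohen--Macaulay.

Several ingredients are borrowed. The comparison of $B$ with $S$, the
resolutions in Discussion~\ref{disc:modules}, and the reduction to
$\ell\in\{0,d-1\}$ come from \cite{KS}; the shortcut of keeping the same
presentation matrix appears in an example there. The monomial modules in
Proposition~\ref{prop:pure} are those of \cite{BS1} (see also \cite{BF}).
Conditions like those of Lemma~\ref{lem:path} are known in the study of
extensions of vector bundles on $\mathbb P^1$ \cite{Sch} (see \cite{LL} for a
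recent treatment of that problem), and we claim no novelty for that lemma.
What we have not seen elsewhere is the pairing that turns it into a
decomposition of the Betti table.

\section{Preliminaries}

Throughout, $\Bbbk$ is an arbitrary field, $d\ge1$ is an integer,
$S=\Bbbk[x,y]$ and $\frakn=(x,y)$. All modules are graded and finitely
generated. For an $S$-module $N$, put $\nu(N)=\bigoplus_{j}N_{dj}$, with
$N_{dj}$ in degree $j$. Then $B=\nu(S)$ is the coordinate ring of the rational
normal curve of degree $d$, its homogeneous maximal ideal is
$\frakm=\nu(\frakn)$, and $\nu$ is an exact functor from $S$-modules to
$B$-modules.

\begin{definition}
A {\bf table} is an element of
$\prod_{i\ge0}\bigoplus_{j\in\ints}\rationals$. We call $i$ the column and $j$
the degree, and write $\eps_{i,j}$ for the table whose only nonzero entry is a
$1$ in position $(i,j)$. For $R=S$ or $B$, the {\bf Betti table} $\beta^R(M)$
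of an $R$-module $M$ has entries $\dim_\Bbbk\Tor^R_i(\Bbbk,M)_j$. We denote by
$\BettiCone(B)$ the cone of nonnegative rational combinations of Betti tables
of $B$-modules, and by $C$ the subcone generated by those of finite length
modules.
\end{definition}

For $p\ge1$ and $e\ge0$, the relations between consecutive monomial generators
of $(x^p,y^p)^e$ give the familiar resolution
\begin{equation}\label{eqn:power}
0\to S(-pe-p)^{e}\to S(-pe)^{e+1}\to (x^p,y^p)^e\to0.
\end{equation}

\begin{discussion}\label{disc:modules}
For $0\le\ell\le d-1$ let $M^{(\ell)}=\nu(S(\ell))=\nu(\frakn^\ell(\ell))$.
Thus $M^{(0)}=B$ and $\nu(S(-dj+\ell))=M^{(\ell)}(-j)$. Take $p=1$ and
$e=\ell$ in \eqref{eqn:power}, twist by $\ell$, and apply $\nu$, to get
\[
0\to M^{(d-1)}(-1)^{\ell}\to B^{\ell+1}\to M^{(\ell)}\to0.
\]
Splicing these sequences gives a linear, hence minimal, free resolution of
$M^{(\ell)}$, with ranks $\ell+1$, $\ell d$, $\ell d(d-1)$,
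$\ell d(d-1)^2,\dots$. So the Betti table of $M^{(\ell)}(-j)$, moved two
columns to the right, is
\[
\tau(j,\ell)=(\ell+1)\,\eps_{2,j}
+\ell d\,\bigl(\eps_{3,j+1}+(d-1)\eps_{4,j+2}+(d-1)^2\eps_{5,j+3}+\cdots\bigr).
\]
\end{discussion}

Call an $S$-module {\bf aligned} if its minimal generators and minimal
relations all have degrees divisible by $d$. By the syzygy theorem, the Betti
table of such a module lies in the span of the tables $\eps_{0,dj}$,
$\eps_{1,dj}$ and $\eps_{2,j}$, $j\in\ints$. Define a linear map $\Phi$ on
this span by
\[
\Phi(\eps_{0,dj})=\eps_{0,j},\qquad \Phi(\eps_{1,dj})=\eps_{1,j},\qquad
\Phi(\eps_{2,dj-\ell})=\tau(j,\ell)\quad(0\le\ell\le d-1).
\]

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[(a)] If $N$ is aligned, then $\beta^B(\nu(N))=\Phi(\beta^S(N))$.
\item[(b)] Every $B$-module $M$ is isomorphic to $\nu(N)$ for an aligned $N$,
which has finite length if $M$ does.
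\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is a free $S$-module with a basis in degrees divisible by $d$, then
$\nu(F)$ is $B$-free on the same basis, and $\nu(\frakn F)=\frakm\,\nu(F)$.

(a) Let $0\to F_2\to F_1\to F_0$ be the minimal resolution of $N$. By the
remark just made, $\nu(F_1)\to\nu(F_0)$ is a minimal presentation of $\nu(N)$.
Its kernel $\nu(F_2)$ has one summand $M^{(\ell)}(-j)$ for each summand
$S(-dj+\ell)$ of $F_2$. Now use Discussion~\ref{disc:modules}.

(b) Read a minimal presentation matrix of $M$ as a map
$\varphi\colon F_1\to F_0$ of free $S$-modules, and let $N$ be its cokernel.
Then $\nu(N)\cong M$, and $\varphi$ has entries in $\frakn$. A homogeneous
element of $F_1\setminus\frakn F_1$ has degree divisible by $d$, so it lies in
$\nu(F_1)\setminus\frakm\,\nu(F_1)$, and $\varphi$ does not kill it. Hence
$\varphi$ is a minimal presentation, and $N$ is aligned. If $M$ has finite
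length, then $N$ vanishes in some degree above those of its generators, and
therefore in all higher degrees.
\end{proof}

\section{Pure resolutions}

\begin{definition}[\cite{KS}]
Let $d_0<d_1<d_2$ and $0\le\ell\le d-1$. A nonzero finite length $B$-module
$M$ has a {\bf pure resolution of type} $(d_0,d_1,d_2;\ell)$ if there is a
minimal exact sequence
\[
0\to M^{(\ell)}(-d_2)^{r_2}\to B(-d_1)^{r_1}\to B(-d_0)^{r_0}\to M\to0.
\]
\end{definition}

For integers $a<b<c$, put
\[
\pi(a,b,c)=(c-b)\,\eps_{0,a}+(c-a)\,\eps_{1,b}+(b-a)\,\eps_{2,c}.
\]
For a type as in the definition, put
$\pi^B(d_0,d_1,d_2;\ell)=\Phi(\pi(dd_0,dd_1,dd_2-\ell))$. Explicitly,
\begin{equation}\label{eqn:pureB}
\pi^B(d_0,d_1,d_2;\ell)=\bigl(d(d_2-d_1)-\ell\bigr)\eps_{0,d_0}
+\bigl(d(d_2-d_0)-\ell\bigr)\eps_{1,d_1}+d(d_1-d_0)\,\tau(d_2,\ell).
\end{equation}

\begin{proposition}\label{prop:pure}
Each $\pi^B(d_0,d_1,d_2;\ell)$ is the Betti table of a finite length
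$B$-module with a pure resolution of type $(d_0,d_1,d_2;\ell)$.
\end{proposition}

\begin{proof}
Let $(a,b,c)=(dd_0,dd_1,dd_2-\ell)$, $p=b-a$ and $q=c-b$. Consider the ideals
$I=(x^p,y^p)^{q-1}$ and $J=(x^q,y^q)^p$. If $i+j=pq$, then
$\lfloor i/p\rfloor+\lfloor j/p\rfloor\ge q-1$, so $J\subseteq I$. The
quotient $I/J\subseteq S/J$ has finite length. The mapping cone of the
resolutions \eqref{eqn:power} of $J$ and $I$ resolves it:
\[
0\to S(-pq-q)^{p}\to S(-pq)^{(p+1)+(q-1)}\to S(-pq+p)^{q}\to I/J\to0.
\]
This resolution is minimal because the degrees increase strictly. So a shift
$N$ of $I/J$ has Betti table $\pi(a,b,c)$. Applying $\nu$ to its resolution
gives a pure resolution of $\nu(N)$ of the required type, and
Lemma~\ref{lem:transfer}(a) gives the Betti table.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[Kummini--Sam]\label{thm:main}
The cone $C$ is generated by the tables $\pi^B(d_0,d_1,d_2;\ell)$ with
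$d_0<d_1<d_2$ and $\ell\in\{0,d-1\}$. Its extremal rays are exactly the rays
spanned by these tables, or equivalently by the Betti tables of the modules
with pure resolutions of these types.
\end{theorem}

We first decompose Betti tables over $S$, and deduce the theorem at the end of
the section. Let $N$ be an $S$-module, with minimal resolution
\[
0\to F_2=\bigoplus_{j=1}^{s}S(-c_j)\longrightarrow
F_1=\bigoplus_{k=1}^{n}S(-b_k)\xrightarrow{\ \varphi\ }
F_0=\bigoplus_{i=1}^{r}S(-a_i),
\]
where each of the sequences $(a_i)$, $(b_k)$, $(c_j)$ is weakly increasing. We
identify $F_2$ with $\ker\varphi$. For $0\le k\le n$, let $G_k$ be the sum of
the first $k$ summands of $F_1$, and put
\[
u_k=\rank\varphi(G_k),\qquad v_k=\rank(G_k\cap F_2).
\]
Both sequences are weakly increasing and $u_k+v_k=k$. So from $k-1$ to $k$
exactly one of them goes up, and it goes up by $1$.
\begin{itemize}
\item If $u_k>u_{k-1}$, call $k$ an {\bf ascent} and set $t_k=a_{u_k}$.
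\item If $v_k>v_{k-1}$, call $k$ a {\bf descent} and set $t_k=c_{v_k}$.
\end{itemize}
Thus $t_1,\dots,t_k$ is a shuffle of $a_1,\dots,a_{u_k}$ with
$c_1,\dots,c_{v_k}$. We always have $v_n=s$, and $u_n=r$ if $N$ has finite
length.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(a)] If $k$ is an ascent, then $t_k<b_k$. If $k$ is a descent, then
$t_k>b_k$.
\item[(b)] For every $k$ we have $\sum_{i\le k}(b_i-t_i)\ge0$. Equality holds
for $k=n$ if $N$ has finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k$ be an ascent. By minimality, $\varphi(G_k)$ lies in the sum of the
$S(-a_i)$ with $a_i<b_k$. There must be at least $u_k$ such summands, so
$a_{u_k}<b_k$. Now let $k$ be a descent. If $c_{v_k}\le b_k$, then by
minimality the first $v_k$ summands of $F_2$ lie in the sum of the $S(-b_i)$
with $b_i<b_k$, hence in $G_{k-1}$. This contradicts $v_{k-1}<v_k$.

(b) A graded submodule of rank $u$ in a graded free module projects
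injectively to the sum of some $u$ of the summands, as one sees over the
fraction field of $S$. Apply this to $\varphi(G_k)\subseteq F_0$ and to
$G_k\cap F_2\subseteq F_2$. For $m\gg0$ we have $\dim S(-a)_m=m+1-a$, which is
largest for the smallest $a$. Therefore
\begin{align*}
\sum_{i\le k}(m+1-b_i)&=\dim\varphi(G_k)_m+\dim(G_k\cap F_2)_m\\
&\le\sum_{i\le u_k}(m+1-a_i)+\sum_{j\le v_k}(m+1-c_j)=\sum_{i\le k}(m+1-t_i).
\end{align*}
If $k=n$ and $N$ has finite length, this is an equality, because
$\varphi(G_n)_m=(F_0)_m$ and $G_n\cap F_2=F_2$.
\end{proof}

\begin{proposition}\label{prop:decompose}
If $N$ has finite length, then $\beta^S(N)$ is a nonnegative rational
combination of tables $\pi(a,b,c)$ in which $a<b<c$ are among the $a_i$, the
$b_k$ and the $c_j$, respectively.
\end{proposition}

\begin{proof}
Form a word of labelled brackets, going through $k=1,\dots,n$ in order. At an
ascent, write $b_k-t_k$ opening brackets, each labelled $(t_k,b_k)$. At a
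descent, write $t_k-b_k$ closing brackets, each labelled $(b_k,t_k)$. These
numbers are positive by Lemma~\ref{lem:path}(a). Give an opening bracket with
label $(a,b)$ and a closing bracket with label $(b',c)$ the respective weights
\[
\frac{\eps_{0,a}+\eps_{1,b}}{b-a}\qquad\text{and}\qquad
\frac{\eps_{1,b'}+\eps_{2,c}}{c-b'}.
\]
The brackets written at step $k$ have total weight
$\eps_{0,t_k}+\eps_{1,b_k}$ at an ascent, and $\eps_{1,b_k}+\eps_{2,t_k}$ at a
descent. Since $u_n=r$ and $v_n=s$, the whole word has weight $\beta^S(N)$.

By Lemma~\ref{lem:path}(b), no initial segment of the word has more closing
than opening brackets, and the two totals agree. So for each $i$, the $i$th
opening bracket precedes the $i$th closing bracket; pair them. As $(b_k)$ is
weakly increasing, the labels $(a,b)$ and $(b',c)$ of a pair satisfy
$a<b\le b'<c$. The weight of the pair is
\begin{equation}\label{eqn:pair}
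\frac{\eps_{0,a}+\eps_{1,b}}{b-a}+\frac{\eps_{1,b'}+\eps_{2,c}}{c-b'}
=\frac1{c-a}\left(\frac{\pi(a,b,c)}{b-a}+\frac{\pi(a,b',c)}{c-b'}\right),
\end{equation}
because $\frac{c-b}{b-a}+1=\frac{c-a}{b-a}$ and
$1+\frac{b'-a}{c-b'}=\frac{c-a}{c-b'}$. Sum over the pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed tables lie in $C$ by Proposition~\ref{prop:pure}. Let $M$ be a
finite length $B$-module, and choose $N$ as in Lemma~\ref{lem:transfer}(b). By
Proposition~\ref{prop:decompose}, $\beta^S(N)$ is a nonnegative combination of
tables $\pi(a,b,c)$ with $a$ and $b$ divisible by $d$. Each such triple is
$(dd_0,dd_1,dd_2-\ell)$ with $d_0<d_1<d_2$ and $0\le\ell\le d-1$. Applying
$\Phi$, we find that $\beta^B(M)$ is a nonnegative combination of tables
$\pi^B(d_0,d_1,d_2;\ell)$. The expression \eqref{eqn:pureB} is affine in
$\ell$, so it is a convex combination of its values at $\ell=0$ and
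$\ell=d-1$. Hence the listed tables generate $C$, and every extremal ray
contains one of them.

Conversely, fix $d_0<d_1<d_2$. Let $C'$ consist of the tables in $C$ whose
column $i$ vanishes outside degree $d_i$ for $i=0,1,2$. Tables in $C$ have
nonnegative entries, so $C'$ is a face of $C$. It is therefore generated by
the listed tables that it contains, namely $\pi^B(d_0,d_1,d_2;0)$ and
$\pi^B(d_0,d_1,d_2;d-1)$. A cone with two generators, both nonzero with
nonnegative entries, has each of them on an extremal ray. So both tables span
extremal rays of $C'$, and hence of $C$.

Finally, let $M$ be any module with a pure resolution of type
$(d_0,d_1,d_2;\ell)$. Then $\beta^B(M)\in C'$, and the ratio of its entries in
positions $(3,d_2+1)$ and $(2,d_2)$ is $\ell d/(\ell+1)$ by
Discussion~\ref{disc:modules}. This ratio determines a ray of $C'$: the two
generators coincide if $d=1$, and otherwise have the distinct ratios $0$ and
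$d-1$. So $\beta^B(M)$ is a multiple of $\pi^B(d_0,d_1,d_2;\ell)$.
\end{proof}

\section{An example}\label{sec:example}

For comparison, we take the module from \cite[\S5]{KS}. Let $d=3$ and
$M=\nu(N)$, where $N=S/(x^3+xy^2,\,y^6,\,xy^5)$. The degrees in the resolution
of $N$ are $(a_i)=(0)$, $(b_k)=(3,6,6)$ and $(c_j)=(7,8)$. Since $F_0$ has
rank one, $1$ is an ascent and $2,3$ are descents, so $(t_k)=(0,7,8)$. The
word consists of three opening brackets labelled $(0,3)$, then a closing
bracket labelled $(6,7)$, then two closing brackets labelled $(6,8)$. Summing
\eqref{eqn:pair} over the three pairs gives
\[
\beta^S(N)=\tfrac1{21}\pi(0,3,7)+\tfrac17\pi(0,6,7)
+\tfrac1{12}\pi(0,3,8)+\tfrac18\pi(0,6,8).
\]
Now $7=3\cdot3-2$ and $8=3\cdot3-1$, and a table with $\ell=1$ is the average
of those with $\ell=0$ and $\ell=2$. Applying $\Phi$ yields
\[
\beta^B(M)=\tfrac5{56}\pi^B(0,1,3;2)+\tfrac1{24}\pi^B(0,1,3;0)
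+\tfrac{23}{112}\pi^B(0,2,3;2)+\tfrac1{16}\pi^B(0,2,3;0).
\]
The four tables on the right have column sums $(4,7,9,18,\dots)$,
$(6,9,3,0,\dots)$, $(1,7,18,36,\dots)$ and $(3,9,6,0,\dots)$. We recover the
total Betti numbers $(1,3,5,9,\dots)$ of $M$. This decomposition differs from
the greedy one in \cite{KS}: its types do not form a chain, and
Theorem~\ref{thm:main} does not require them to.

\section{Questions}\label{sec:questions}

The first question in \cite[\S6]{KS} asks whether $\BettiCone(B)$ is the sum
of the cones of Cohen--Macaulay modules of codimensions $0$, $1$ and $2$. The
brackets that are left unpaired show that it is. (This can also be deduced
from Lemma~\ref{lem:transfer} and \cite{BS2}.)

\begin{proposition}
The cone $\BettiCone(B)$ is generated by $C$ together with the Betti tables of
the shifts of the Cohen--Macaulay modules $B$ and $B/(x^{de})$, $e\ge1$.
\end{proposition}

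\begin{proof}
Write an arbitrary $B$-module as $\nu(N)$ with $N$ aligned, and form the word
in the proof of Proposition~\ref{prop:decompose}. Its weight is
$\beta^S(N)-\sum_{i>u_n}\eps_{0,a_i}$. By Lemma~\ref{lem:path}(b), the $i$th
closing bracket is still preceded by the $i$th opening bracket, and by
\eqref{eqn:pair} the map $\Phi$ sends the weight of this pair into $C$. An
unpaired opening bracket has a label $(dj,dj+de)$ with $e\ge1$. The image of
its weight is a positive multiple of $\eps_{0,j}+\eps_{1,j+e}$, which is the
Betti table of $(B/(x^{de}))(-j)$. Lastly, $\Phi(\eps_{0,a_i})$ is the Betti
table of $B(-a_i/d)$. Lemma~\ref{lem:transfer}(a) finishes the proof.
\end{proof}

We leave two questions open.

\begin{enumerate}
\item[1.] The second question in \cite[\S6]{KS} asks for a meaning of the
inequalities that define $C$. Can all of them be read off from
Lemma~\ref{lem:path}?
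\item[2.] Our argument uses that the resolution over $S$ has length at most
two, so that every summand of $F_1$ is assigned to one of the two ends. Is
there a similar pairing for a polynomial ring in three variables?
\end{enumerate}

\begin{thebibliography}{BBEG}

\bibitem[AJK]{AJK} H.~Ananthnarayan, O.~Javadekar and R.~Kumar,
\emph{Purity of extremal rays of Betti cones}, \arxiv{2607.06394}.

\bibitem[BBEG]{BBEG} C.~Berkesch, J.~Burke, D.~Erman and C.~Gibbons,
\emph{The cone of Betti diagrams over a hypersurface ring of low embedding
dimension}, \arxiv{1109.5198}.

\bibitem[BF]{BF} M.~Boij and G.~Fl{\o}ystad,
\emph{The cone of Betti diagrams of bigraded artinian modules of codimension
two}, \arxiv{1001.3238}.

\bibitem[BS1]{BS1} M.~Boij and J.~S\"oderberg,
\emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity
conjecture}, J. Lond. Math. Soc. (2) \textbf{78} (2008), \arxiv{math/0611081}.

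\bibitem[BS2]{BS2} M.~Boij and J.~S\"oderberg,
\emph{Betti numbers of graded modules and the multiplicity conjecture in the
non-Cohen--Macaulay case}, Algebra Number Theory \textbf{6} (2012).

\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer,
\emph{Betti numbers of graded modules and cohomology of vector bundles},
J. Amer. Math. Soc. \textbf{22} (2009), \arxiv{0712.1843}.

\bibitem[GS]{GS} I.~Gheorghita and S.~V Sam,
\emph{The cone of Betti tables over three non-collinear points in the plane},
\arxiv{1501.00207}.

\bibitem[IMW]{IMW} S.~B.~Iyengar, L.~Ma and M.~E.~Walker,
\emph{Lim Ulrich sequences and Boij--S\"oderberg cones of sheaves on
projective varieties}, \arxiv{2209.03498}.

\bibitem[KS]{KS} M.~Kummini and S.~V Sam,
\emph{The cone of Betti tables over a rational normal curve},
\arxiv{1301.7005}.

\bibitem[LL]{LL} F.~Lin and T.~Lysek,
\emph{The locally free locus of Quot schemes on $\mathbb P^1$},
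\arxiv{2512.13386}.

\bibitem[Sch]{Sch} E.~Schlesinger,
\emph{Extensions of vector bundles on $\mathbb P^1$},
Comm. Algebra \textbf{28} (2000).

\end{thebibliography}

\end{document}
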